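# Herbrand-Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which witnesses can be obtained from one proof in classical first-order logic when the steps of cut-elimination may be applied in any order. We show that this process is computationally universal. For every recursively enumerable set $X$ there is a proof with a single $\Pi_2$-cut such that a numeral is a witness in some normal form exactly if it belongs to $X$. No subproof is ever erased. It follows that one proof can have infinitely many Herbrand-disjunctions, that no class of grammars with decidable membership describes the obtainable witnesses, and that Herbrand-confluence of a given proof is undecidable. Prenex cuts without quantifier alternation give only finitely many witnesses.

## 1. Introduction

Cut-elimination turns a classical proof of an existential statement into a finite list of witnesses, a Herbrand-disjunction. Gentzen's reduction steps can be applied in many orders, and the outcome depends on the order. A proof with cuts therefore has a range of possible constructive readings. A basic question is what this range can be.

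Baaz and Hetzl [BH11] showed that it can be non-elementary in size. Other results describe or bound it by grammars. Hetzl and Straßburger [HS13] treat *simple* proofs, in which every cut formula has at most one quantifier and the universal one is introduced directly above the cut. They show that all normal forms of the non-erasing reduction have the same Herbrand-disjunction, a property they call *Herbrand-confluence*, and that a rigid tree grammar computes it. This was extended to a class of proofs with $\Pi_2$-cuts in [AHL16a]. For more general proofs, higher-order recursion schemes give finite upper bounds, but only for restricted orders of reduction [AHL16b, AHL20, AEL25].

The regular tree grammar of [Het10] covers all orders, but its language may be infinite. The game interpretation of [ACHW18] may be infinite too. To our knowledge it was not known whether cut-elimination itself can produce infinitely many Herbrand-disjunctions from one proof. Finding suitable grammars for arbitrary proofs is the problem with which [HS13] concludes.

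In this paper we determine the power of strategy-free cut-elimination. Our main result is that the sets of numerals obtainable as witnesses from a single proof are exactly the recursively enumerable sets. This holds in pure logic, without induction or equality, for proofs with one cut on a formula $\forall\vec x\,\exists\vec y\,R$ with $R$ atomic. The result is unexpected because reduction steps never inspect a term, and every proof can be normalized.

The proof rests on two observations. First, a cut with contractions on both sides can be unrolled into a chain of any length, and a term can be passed along the whole chain. This provides recursion. Second, reducing a contraction copies the other side of the cut as it stands at that moment. Two sides can use this to observe each other's progress and so compare two words letter by letter. The main difficulty is to show that no order of reduction can cheat in the comparison. For this we introduce an invariant that records how copies of subproofs are nested.

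Section 2 recalls the calculus. Section 3 introduces a program notation, which we use to exhibit reductions. Section 4 proves the invariance lemma, which we use to exclude them. Section 5 implements procedure calls. Section 6 translates pairs of grammars into proofs, and Section 7 shows that the translation is sound. The main theorem and its corollaries follow in Section 8.

## 2. Sequent Calculus and Cut-Elimination

We use the calculus and reduction of [HS13]. Formulas are in negation normal form, $\overline A$ is the De Morgan dual of $A$, and sequents are multisets. The axioms are $\top$ and $L,\overline L$ for a literal $L$. The rules are

$$
\frac{\Gamma}{\Gamma,A}\,\mathsf w\qquad
\frac{\Gamma,A,A}{\Gamma,A}\,\mathsf c\qquad
\frac{\Gamma,A\quad \overline A,\Delta}{\Gamma,\Delta}\,\mathsf{cut}\qquad
\frac{\Gamma,A,B}{\Gamma,A\lor B}\,\lor
$$

$$
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\land B}\,\land\qquad
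\frac{\Gamma,A[x\backslash\alpha]}{\Gamma,\forall x\,A}\,\forall\qquad
\frac{\Gamma,A[x\backslash t]}{\Gamma,\exists x\,A}\,\exists
$$

with the usual eigenvariable condition. Formula occurrences are distinguished, and the ancestor relation is part of a proof.

**Definition 2.1.** The relation $\leadsto$ consists of all finite sequences of the following steps and their symmetric variants, applied to arbitrary subproofs.

- *Axiom:* $\mathsf{cut}(\psi,\mathsf{ax})$ becomes $\psi$.
- *Quantifier:* $\mathsf{cut}(\exists_t(\psi_0),\forall_\alpha(\psi_1))$ becomes $\mathsf{cut}(\psi_0,\psi_1[\alpha\backslash t])$.
- *Contraction:* $\mathsf{cut}(\mathsf c(\psi_0),\psi_1)$ becomes $\mathsf c^*(\mathsf{cut}(\mathsf{cut}(\psi_0,\psi_1'),\psi_1''))$. Here $\psi_1',\psi_1''$ are copies with fresh eigenvariables, and $\mathsf c^*$ contracts their contexts.
- *Permutation:* a cut moves above a unary or binary inference that does not act on the cut formula. That inference may be another cut.
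- *Propositional:* a cut between a $\land$- and a $\lor$-inference becomes two cuts.
- *Weakening:* a cut against a weakening is removed, and its other premise is erased.

Except in permutations, the displayed inferences act on the cut formula. The *non-erasing* reduction omits the last step.

A *normal form* of $\pi$ is a cut-free reduct of $\pi$. Its *Herbrand-disjunction* is the set of quantifier-free instances of the end-sequent that it uses. Every proof has a normal form. This is Gentzen's theorem in rewriting form; see [DJS97] and [HS13, Section 2].

Our terms are built from two constants $0,d$ and a unary function symbol $s$. We fix the formula
$$E=\exists x\,(W(x)\lor\overline W(x)).$$
An $\exists$-inference with main formula $E$ is an *output*, and its term is a *witness* of the proof. The constant $d$ will serve as a dummy.

**Definition 2.2.** A *port* is an occurrence of a cut formula or of one of its ancestors. A proof is *plain* if

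- its end-sequent contains no $\forall$,
- every cut formula is prenex with a literal as its matrix,
- no port is introduced by weakening, and
- every variable occurring free is the eigenvariable of exactly one inference and occurs only above it.

**Fact 2.3.** Reducts of plain proofs are plain. The propositional and weakening steps never apply to them, so $\leadsto$ coincides with the non-erasing reduction. No step deletes an output, so every closed witness of a reduct is a witness of a normal form.

This follows by inspecting the steps.

## 3. Proofs and Programs

We write plain proofs from the root upwards, in the style of a process calculus (compare [BS94, Urb00]). Ports receive names $a,b,c,\ldots$.

**Definition 3.1.** The *program* of a plain proof is built from

- $P\bowtie_a Q$, for a cut on $a$;
- $a\langle b,c\rangle.P$, called a *split*, for a contraction of the ports $b,c$ into $a$;
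- $a!t.P$ and $a?\alpha.P$, for an $\exists$- and a $\forall$-inference on $a$, where the auxiliary formula keeps the name $a$;
- $\mathsf{out}(t).P$, for an output;
- $P\mid Q$, for a $\land$-inference;
- $\mathsf{nil}$, for an axiom.

Other inferences are not recorded, and a final $\mathsf{nil}$ is not written. A program *uses* $a$ if $a$ occurs free in it.

We also go from programs to proofs. The programs we construct have a single cut, on a closed prenex formula $D$ with matrix $R(\vec u)$. They remove all quantifiers from every port, and no port is used on both sides of a $\mid$. We realize such a program as a plain proof of
$$\Gamma_0\;=\;E,\ \ \exists\vec u\,R(\vec u),\ \ \exists\vec u\,\overline R(\vec u),\ \ \bot\land\bot$$
as follows.

- For $P\mid Q$, weaken both proofs by $\bot$, apply $\land$, and contract repeated members of $\Gamma_0$.
- For $\mathsf{out}(t)$, use an axiom, a $\lor$-inference and an output.
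- When a port has become a literal $L$, prove it at once by an axiom $L,\overline L$, and generalize $\overline L$ to a member of $\Gamma_0$. Join this by $\mid$ to the remaining program, if there is one.

Repeated members of $\Gamma_0$ are contracted at the root as well.

To follow one computation we must be able to disregard the rest of a proof.

**Definition 3.2.** The *prunings* are the following rewrites and their symmetric variants:

- $P\mid Q\;\to\;P$;
- $P\bowtie_aQ\;\to\;P$, if $P$ does not use $a$;
- $a\langle b,c\rangle.P\;\to\;P[b\backslash a]$, if $P$ does not use $c$.

A *fragment* of $\pi$ is a program obtained from the program of $\pi$ by prunings. The *program steps* apply to cuts both of whose sides use $a$. Up to symmetry they are

$$
\begin{aligned}
&\text{(Q)}& (a!t.P)\bowtie_a(a?\alpha.Q)\;&\to\;P\bowtie_aQ[\alpha\backslash t],\\
&\text{(C)}& (a\langle b,c\rangle.P)\bowtie_aQ\;&\to\;\vec e\,\langle\vec e\,',\vec e\,''\rangle.\big((P\bowtie_bQ')\bowtie_cQ''\big),
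\end{aligned}
$$

and the permutations, which move a cut past a prefix not acting on $a$, or into that side of a $\mid$ or $\bowtie$ which uses $a$. In (C), $Q'$ and $Q''$ are renamed copies of $Q$, and each other port $e$ used by $Q$ is split between them. The order of these splits will never matter. We write $\Rightarrow$ for any sequence of prunings and program steps, applied to arbitrary subprograms.

**Lemma 3.3.** If $P$ is a fragment of a plain proof $\pi$ and $P\Rightarrow P'$, then $P'$ is a fragment of a reduct of $\pi$.

*Proof.* It suffices to treat one program step, at a cut on $a$. In $\pi$, this cut may be separated from an inference taking part in the step by inferences that were pruned or not recorded. We move the cut past them one at a time, keeping $P$ as a fragment.

If such an inference does not act on the cut formula, we permute. When it is binary, the cut formula lies in the premise in which the fragment continues, because $a$ is used there.

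Otherwise it is a pruned contraction, since quantifier inferences on ports are never pruned on their own. Exactly one of its auxiliary formulas is used. We apply the contraction step with that formula in the upper of the two new cuts. The lower new cut, its copy of the other premise, and the new contractions can all be pruned.

Each move shortens the distance by one. Once the inferences are adjacent, the corresponding step of Definition 2.1 applies. In case (C), the contractions it creates on unused ports are pruned. ∎

**Lemma 3.4.** If $Q_0$ uses $b$ and $Q_1$ uses $c$, then
$$(a\langle b,c\rangle.P)\bowtie_a\big(a\langle b,c\rangle.(Q_0\mid Q_1)\big)\;\Rightarrow\;(P\bowtie_bQ_0)\bowtie_cQ_1 .$$

*Proof.* Apply (C) to the left split. Prune the first copy to $Q_0$ and the second to $Q_1$. Every new split now has only one branch in use and can be pruned. ∎

We write $\bigsqcup_jP_j$ for the program that splits each port into one copy for every $P_j$ using it, and then joins the $P_j$ by $\mid$. It can be pruned to any $P_j$.

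Let $\mathcal C$ be a finite set of programs with free ports among $p,q$, called *components*. Each is given in two versions, one for ports with formula $D$ and one for $\overline D$. Let $M$ be the $\bigsqcup$ of all components, each taken once with $(p,q)=(a_0,a_1)$ and once with $(p,q)=(a_1,a_0)$. Put
$$\Omega(\mathcal C)=(a\langle a_0,a_1\rangle.M)\bowtie_a(a\langle a_0,a_1\rangle.M),$$
with the $D$-version on the left and the $\overline D$-version on the right.

A *chain* is a sequence of programs in which each is joined to the next by a cut. Permutations of cuts change the bracketing of a chain at will. In a chain of components we let the two versions alternate, starting with $D$.

**Lemma 3.5.** $\Omega(\mathcal C)\Rightarrow Z$ for every chain $Z$ of components that has no free port.

*Proof.* Let $\hat M$ be the right side of $\Omega(\mathcal C)$. Let $N$ be a chain of copies of $M$ with free ports $b,c$ at its two ends. Two applications of (C) give
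$$
(a\langle b,c\rangle.N)\bowtie_a\hat M\;\Rightarrow\;(N\bowtie_b\hat M)\bowtie_c\hat M\;\Rightarrow\;\big(c\langle c',c''\rangle.((M\bowtie N')\bowtie N'')\big)\bowtie_c\hat M .
$$
The result has the original form, with $N$ replaced by the longer chain $N',M,N''$.

Repeat this until the chain is longer than $Z$, and bracket an initial segment of the length of $Z$ together. Prune each of its members to the required component. This is possible because $M$ offers every component in both orientations. The rest of the chain, the outer split and the outer cut can then be pruned. ∎

The loop in this proof is the familiar double contraction behind the failure of strong normalization [Gal93, DJS97, Urb00]. Offering both orientations is what lets a term travel through the mirror images that the loop creates.

**Example 3.6.** Let $D=\forall x\exists y\,R(x,y)$. For a port with formula $D$ put
$$\mathsf{send}(a,t)=a?\alpha.a!t,\qquad \mathsf{recv}(a,\alpha).P=a?\alpha.a!d.P,$$
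and for a port with formula $\overline D$ put
$$\mathsf{send}(a,t)=a!t.a?\alpha,\qquad \mathsf{recv}(a,\alpha).P=a!d.a?\alpha.P.$$
Then $\mathsf{send}(a,t)\bowtie_a\mathsf{recv}(a,\alpha).P\Rightarrow P[\alpha\backslash t]$. Take the components
$$\mathsf{send}(q,0),\qquad \mathsf{recv}(p,\alpha).\mathsf{send}(q,s(\alpha)),\qquad \mathsf{recv}(p,\alpha).\mathsf{out}(\alpha).$$
By Lemma 3.5, $\Omega(\mathcal C)\Rightarrow\mathsf{out}(s^n(0))$ for every $n$. By Lemma 3.3 and Fact 2.3, this one proof has infinitely many Herbrand-disjunctions.

## 4. Unfoldings and Cut-Elimination

We now develop an upper bound that holds for all orders of reduction. It anticipates the copies that cut-elimination will make and gives each an address. The addresses are in the spirit of the geometry of interaction [Gir89], and the use of finitely many explicit copies resembles the Taylor expansion of [ER08].

Number the auxiliary formulas of every contraction $0$ and $1$. In a split $a\langle b,c\rangle$, the port $b$ has number $0$. Reduction keeps these numbers. A contraction created by the contraction step gives number $\delta$ to the formula from the copy that is cut against auxiliary formula $\delta$.

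**Definition 4.1.** An *unfolding* of a subproof $\psi$ of a plain proof consists of

- $n\ge0$ *instances* of the last inference of $\psi$, each with an unfolding of each of its premises, and
- for every port in the end-sequent of $\psi$ a *code*, that is, a list of $n$ binary words none of which is a prefix of another.

If this end-sequent has exactly two ports, their codes must be equal.

We picture a *fan* of $n$ branches below the $n$ instances. The $j$-th branch is labelled with the $j$-th word of each code. A fan is *trivial* if it has one branch and all its words are empty. Placing unfoldings of $\psi$ on the branches of a fan gives an unfolding of $\psi$, by concatenating words.

The condition on two ports is the essential one. It says that a subproof with just two ports cannot rearrange the order in which copies are separated.

**Definition 4.2.** The *address* of an instance of a port is the word over $\{0,1,\bullet\}$ read off by following the port upwards from its cut. A fan contributes the port's code word. A contraction on the port contributes the number of the auxiliary formula taken. A quantifier inference on it contributes $\bullet$.

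The address of an instance of a quantifier inference on a port is that of its main formula. Two such instances are *partners* if they lie on opposite sides of the same instance of a cut and have the same address.

*Values* are defined inductively. The term $s^k(0)$ has value $k$. At a given place in the unfolding, $s^k(\alpha)$ has value $k+m$ if the instance of the $\forall$-inference for $\alpha$ below that place has a partner whose term has value $m$. No other term has a value. An unfolding *yields* $n$ if the term of some instance of an output has value $n$.

**Lemma 4.3.** Let $o$ be an instance of a port, and $I$ an instance of a quantifier inference on a port, on the same side of the same instance of a cut. Then $I$ acts on $o$ or an ancestor of $o$ if and only if the address of $o$ is a prefix of that of $I$. In particular, partners are unique.

*Proof.* Follow the two paths upwards from the cut. If they separate at a fan or a contraction, the addresses are incomparable. If $o$ lies above $I$ on the same path, its address extends that of $I$ by at least a $\bullet$. In the remaining case $o$ lies on the path to $I$, and its address is a prefix. ∎

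We can now state the invariance lemma.

**Lemma 4.4.** Let $\pi$ be plain and $\pi\leadsto\pi'$. If an unfolding of $\pi'$ yields $n$, then so does an unfolding of $\pi$. In particular, this holds if $s^n(0)$ is a witness of $\pi'$.

In the proof we replace parts of an unfolding. Call a replacement *faithful* if it keeps

- the instances of quantifier inferences,
- the words leading to them from the ports of the end-sequent,
- the pairs of partners, and
- each $\forall$-instance below the instances that use its eigenvariable.

Faithful replacements preserve values.

**Lemma 4.5.** An unfolding of a subproof ending in a cut can be faithfully replaced by one whose lowest fan is trivial.

*Proof.* Let there be $n$ instances of the cut. We use a single instance, and put the $n$ unfoldings of each premise on a new fan. Context ports keep their codes. Both cut formulas receive one common code, so partners remain partners.

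If a premise has exactly two ports, this common code must be the code of its other port, and we choose it so. If both premises have exactly two ports, so has the conclusion, and the two demands agree. If neither has, any code will do. ∎

*Proof of Lemma 4.4.* It suffices to treat one step, which replaces a subproof $\psi$ by $\psi'$. We turn each instance of the last inference of $\psi'$, with everything above it, into an unfolding of $\psi$. Fans not mentioned are trivial.

*Permutation.* By Lemma 4.5 we may assume that the fan between the two permuted inferences is trivial. Exchanging their instances is then faithful.

*Quantifier step.* Insert one instance of each of the two deleted inferences directly above the cut. They have the empty address and are partners. All other addresses for this cut acquire an initial $\bullet$ on both sides. The variable $\alpha$ now has a value whenever $t$ has one, and it is the same value. So values are preserved.

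*Axiom step.* Add an instance of the cut, with the empty unfolding of the axiom. The ancestors of the cut literal may be ports in $\pi$ without being ports in $\pi'$. In that case we supply codes for them. If such a sequent now has exactly two ports, we give the new port the code of the other one, or a common code if both are new. No quantifier inference acts on a literal, so this is faithful.

*Contraction step.* Let $\psi_0$ prove $\Gamma,A,A$, and let $\psi_1$ prove $\overline A,\Delta$. Contractions in $\mathsf c^*$ on non-ports contribute nothing to addresses. We delete their instances and combine the adjacent fans.

Let the lower cut have $n$ instances. By Lemma 4.5, each has a single instance of the upper cut above it. So the $j$-th instance carries an unfolding $U_j$ of $\psi_0$, and unfoldings $V_j^0,V_j^1$ of the two copies of $\psi_1$. For a port $g$ in $\Gamma$, the words $g_j$ leading from the conclusion to $U_j$ form a code. For a port $e$ in $\Delta$, the $2n$ words $e_j^\delta$ leading to $V_j^\delta$ form a code.

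Choose any code $c_1,\ldots,c_n$. Unfold $\psi$ with one instance of the cut and one of the contraction, and above them the following fans.

- Above the contraction, put the $U_j$ on a fan. Use the words $g_j$ for $g$, and $c_j$ for both occurrences of $A$.
- Above the right side of the cut, put the $V_j^\delta$ on a fan. Use the words $e_j^\delta$ for $e$, and $\delta c_j$ for $\overline A$.

Former partners across one of the two cuts now have the same additional prefix $\delta c_j$. So the replacement is faithful.

It remains to check the condition on two ports. The first fan satisfies it. For the second, it is an issue only if $\Delta$ has exactly one port $e$. Then only one contraction is left in $\mathsf c^*$, and we are replacing a single instance of it. By Lemma 4.5 we may assume that the fan above it is trivial. Thus $n=1$ and $e_1^\delta=\delta$, and we take $c_1$ empty.

For the last claim of the lemma, use the unfolding of $\pi'$ in which all fans are trivial. ∎

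## 5. Calls and Methods

Fix a finite set of *tags* $\mu$, and let
$$D=\forall z_1\cdots\forall z_5\,\forall\vec x\,\exists\vec y\;R(\vec z,\vec x,\vec y).$$
Each of $\vec x,\vec y$ has one variable for every index $(\mu,0)$ and $(\mu,1)$. The *level* of a port is the number of quantifiers already removed from it.

Below level 5, the prefix $a^\bullet$ removes one quantifier from $a$, with a fresh eigenvariable or the term $d$. At level 5, both $\mathsf{send}_j(a,t)$ and $\mathsf{recv}_j(a,\alpha).P$ remove all remaining quantifiers. The first puts $t$ for the existential quantifier with index $j$. The second takes $\alpha$ as eigenvariable for the universal quantifier with index $j$. All other existential quantifiers receive $d$, and all other eigenvariables occur in no term of the program. These definitions make sense on both sides of the cut. As in Example 3.6, a $\mathsf{send}_j$ cut against a $\mathsf{recv}_j$ passes on its term.

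**Definition 5.1.** Let $a$ have level at most 4, and let $a^{\bullet\cdots\bullet}$ bring it to level 5. A *call* with argument $t$ and result $\alpha$ is
$$\mathsf{call}_\mu(a,t,\alpha).P=a^{\bullet\cdots\bullet}.a\langle b,c\rangle.\big(\mathsf{send}_{(\mu,0)}(b,t)\mid\mathsf{recv}_{(\mu,1)}(c,\alpha).P\big).$$
A *body* $\beta$ is a list of instructions of the form $a{:}\mu$ or $+k$. Running it on $t$ with final action $F$ is the program $[\beta](t;F)$ given by
$$
\begin{aligned}
[\,](t;F)&=F(t),\\
[+k,\beta](t;F)&=[\beta](s^k(t);F),\\
[a{:}\mu,\beta](t;F)&=\mathsf{call}_\mu(a,t,\alpha).[\beta](\alpha;F).
\end{aligned}
$$
A *routine* is either a *method*
$$(a{:}\mu\mapsto\beta)=a^{\bullet\cdots\bullet}.a\langle b,c\rangle.\mathsf{recv}_{(\mu,0)}(b,\alpha).[\beta]\big(\alpha;\mathsf{send}_{(\mu,1)}(c,\cdot)\big)$$
or a *main routine* $(\mathsf{main}\mapsto\beta)=[\beta](0;\mathsf{out})$.

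**Lemma 5.2.** Let $K$ be a routine with an instruction $a{:}\mu$, and let $K'$ be $K$ with this instruction replaced by $\beta$. Then $K\bowtie_a(a{:}\mu\mapsto\beta)\Rightarrow K'$.

*Proof.* Permute the cut up to the call, reach level 5 by (Q), and apply Lemma 3.4. The cut on $b$ passes the argument to the body. Then permute the cut on $c$ up to the final $\mathsf{send}$ of the method, where it passes the result to the rest of $K$. ∎

We call this *inlining*. We also need a converse for unfoldings. Consider a proof with one cut, each side of which is built from routines by prefixes $a^\bullet$, splits and $\mid$. Fix an unfolding and an instance of the cut.

An *execution* of a call is an instance of the $\forall$-inference for its result at which the result has a value. Its *address* is the address that the port of the call has on reaching level 5.

**Lemma 5.3.** Let $x$ be an execution of a call with tag $\mu$.

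1. Its partner lies in the final $\mathsf{send}$ of a method with tag $\mu$, whose port reaches level 5 with the address of $x$.
2. Below this partner, every call in the body of the method is executed.
3. The argument of $x$ has a value, and the parameter of the method has the same value.

*Proof.* The partner has a term with a value, so this term is not $d$. Hence the partner belongs to a $\mathsf{send}_{(\mu,1)}$, which gives (1).

For (2) and (3) we use induction on the number of steps in the derivation of the value of $x$. We show in addition that the value of the argument has a shorter derivation.

The term sent back has a value. So the last call of the body, if there is one, is executed, with a shorter derivation. By the induction hypothesis its argument has a value, so the preceding call is executed, and so on. Finally the parameter of the method has a value.

The $\forall$-instance for the parameter has an address extending that of $x$. By Lemma 4.3, its partner lies in the same instance of the call as $x$. The only term other than $d$ on that port is the argument of the call. ∎

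We say that this instance of the method *serves* $x$, and call the executions in (2) the *children* of $x$. In the same way, if an instance of the output of a main routine has a value, then all calls of that routine are executed below it. Together with their descendants they form a finite forest. Results are computed in this forest by running bodies in the ordinary way.

An execution *passes* an instance of a port of level at most 4 if the address of that instance is a prefix of its own. By Lemma 4.3, this means that on that side of the cut its call or method lies on a path above the instance. It passes an instance of a split or of $a^\bullet$ if it passes an auxiliary formula of that instance. We will often use the following consequence.

**Observation 5.4.** If two executions pass the same instance of some $a^\bullet$, then they also pass a common instance on the other side of the cut, namely its partner.

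## 6. Grammars as Proofs

We start from a classical result.

**Theorem 6.1** (Baker and Book [BB74]). Every recursively enumerable language is a homomorphic image of the intersection of two linear context-free languages.

So, given a recursively enumerable $X\subseteq\mathbb N$, fix linear languages $K_{\mathsf A},K_{\mathsf B}\subseteq\Sigma^*$ and a homomorphism $h:\Sigma^*\to(\mathbb N,+)$ with
$$X=h(K_{\mathsf A}\cap K_{\mathsf B}).$$

We build two *machines* $\mathsf A$ and $\mathsf B$. We write $\sigma$ for either of them and $\bar\sigma$ for the other. Machine $\sigma$ guesses a word of $K_\sigma$ and presents it as a sequence of blocks. A block with label $(f,g)$ has a *lock* $f$ and an *offer* $g$. It demands that the other machine currently offers $f$, and then it offers $g$ itself.

Take three new symbols $\sharp,\flat,\natural$ and define homomorphisms by
$$\varphi_{\mathsf A}(\ell)=(\ell,\flat)(\natural,\sharp),\qquad \varphi_{\mathsf B}(\ell)=(\sharp,\ell)(\flat,\natural)\qquad(\ell\in\Sigma).$$
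Machine $\mathsf A$ initially offers $\sharp$. Thus the intended exchange for one letter $\ell$ is $\sharp,\ell,\flat,\natural$.

Choose grammars for $\varphi_{\mathsf A}(K_{\mathsf A})$ and $\varphi_{\mathsf B}(K_{\mathsf B})$ with disjoint non-terminals, and with rules of the forms $N\to\kappa N'\kappa'$ and $N\to\varepsilon$. Here $\kappa,\kappa'$ are labels or the blank $(-,-)$, which stands for the empty word. Put $h_{\mathsf A}(\ell)=h(\ell)$ for $\ell\in\Sigma$, and $h_\sigma(f)=0$ in all other cases.

A tag is a pair of a *colour* and a *message*.

- The colours of machine $\sigma$ are its non-terminals and $\mathsf{ret}_\sigma$. There is one further colour, $\mathsf{top}$.
- The messages are $\mathsf{back}$, $\mathsf{end}$, and all $(\sigma,f)$ with $f\in\Sigma\cup\{\sharp,\flat,\natural\}$. We say that $(\sigma,f)$ is *issued* by $\sigma$, and that $\mathsf{end}$ is issued by $\mathsf A$.

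Every block will have an *outer* port $o$ and an *inner* port $i$, both of level 1 and each with a colour. A routine always uses the colour of the port from which its own port was split off. We therefore write only the messages.

**Definition 6.2.** The *forwarder* of machine $\sigma$ is
$$\mathrm{Fw}(r,w)=r^\bullet.r^\bullet.\bigsqcup_mF_m,$$
where $m$ ranges over all messages except $\mathsf{back}$. We put $F_m=(r{:}m\mapsto w{:}m)$ if $m$ is issued by $\sigma$, and $F_m=(w{:}m\mapsto r{:}m)$ otherwise.

The *block* of machine $\sigma$ with label $(f,g)$ is
$$
\mathrm{Bl}_{(f,g)}(o,i)=o^\bullet.o\langle o',w\rangle.\;w^\bullet.w\langle l,w'\rangle.w'\langle v,w''\rangle.\;i^\bullet.i\langle i',r\rangle.\big(G\mid\mathrm{Fw}(r,w'')\big),
$$
where
$$
G=l\langle l',l''\rangle.\Big(\big(i'{:}\mathsf{back}\mapsto o'{:}\mathsf{back},\ l'{:}(\sigma,f),\ +h_\sigma(f)\big)\;\Big|\;\big(v{:}(\bar\sigma,g)\mapsto l''{:}(\sigma,f)\big)\Big).
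$$
We call $w\langle l,w'\rangle$ the *lock split*, the method on $i'$ the *callback*, and the method on $v$ the *offer*. If $f$ is $-$, we omit the lock split and everything on $l$. If $g$ is $-$, we omit the split $w'\langle v,w''\rangle$ and the offer.

The *root* $\mathrm{Root}_\sigma(o,i)$ is the block with label $(-,\sharp)$ for $\mathsf A$ and $(-,-)$ for $\mathsf B$, with the split $o\langle o',w\rangle$ and the call on $o'$ omitted. Finally,
$$
\begin{aligned}
\mathrm{End}_{\mathsf A}(o)&=o^\bullet.o\langle o',w\rangle.w^\bullet.(\mathsf{main}\mapsto o'{:}\mathsf{back},\ w{:}\mathsf{end}),\\
\mathrm{End}_{\mathsf B}(o)&=o^\bullet.o\langle o',w\rangle.w^\bullet.(w{:}\mathsf{end}\mapsto o'{:}\mathsf{back}).
\end{aligned}
$$

The callbacks will ensure that every lock is tested. An offer calls the lock of its own block, which will prevent it from being used too early. The sequent between the two prefixes $r^\bullet$ of a forwarder has exactly two ports, which will preserve the order of the splits.

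**Definition 6.3.** The set $\mathcal C$ has the following components for each machine $\sigma$.

- For a rule $N\to\kappa N'\kappa'$:
$$p^\bullet.p\langle p_0,p_1\rangle.q^\bullet.q\langle q_0,q_1\rangle.\big(\mathrm{Bl}_\kappa(p_0,q_0)\mid\mathrm{Bl}_{\kappa'}(q_1,p_1)\big).$$
Here $p_0$ has colour $N$, $q_0$ has colour $N'$, and $p_1,q_1$ have colour $\mathsf{ret}_\sigma$.
- For a rule $N\to\varepsilon$:
$$p^\bullet.p\langle p_0,p_1\rangle.\mathrm{Bl}_{(-,-)}(p_0,p_1).$$
Here $p_0$ has colour $N$ and $p_1$ has colour $\mathsf{ret}_\sigma$.
- The *root component*:
$$p^\bullet.q^\bullet.q\langle q_0,q_1\rangle.\big(\mathrm{Root}_\sigma(p,q_0)\mid\mathrm{End}_\sigma(q_1)\big).$$
Here $p$ has colour $\mathsf{top}$, $q_0$ has the start symbol as its colour, and $q_1$ has colour $\mathsf{ret}_\sigma$.

The proof $\pi_X$ is the realization of $\Omega(\mathcal C)$.

**Lemma 6.4.** If $u\in K_{\mathsf A}\cap K_{\mathsf B}$, then $\Omega(\mathcal C)\Rightarrow\mathsf{out}(s^{h(u)}(0))$.

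*Proof. Step 1: producing the blocks.* Choose derivations of $\varphi_{\mathsf A}(u)$ and $\varphi_{\mathsf B}(u)$. By Lemma 3.5 we obtain the following chain. The two root components are joined at their ports $p$. From each of them, the components for the rules of its derivation follow in order, each port $q$ being joined to the next port $p$.

Reduce each half from its far end. The part already treated has the form $p^\bullet.p\langle p_0,p_1\rangle.Z$, where $Z$ is a chain of blocks from $p_0$ to $p_1$. Permute its cut up to the prefix $q^\bullet$ of the preceding component, and apply (Q) and Lemma 3.4. This adds one block at each end of $Z$.

In this way each half becomes $p^\bullet$ followed by a chain. The chain consists of $\mathrm{Root}_\sigma$, blocks spelling $\varphi_\sigma(u)$ up to blanks, and $\mathrm{End}_\sigma$.

*Step 2: composing the blocks.* A *comb* on $w$ for labels $(f_1,g_1),\ldots,(f_k,g_k)$ is a sequence of splits followed by routines joined by $\mid$. The splits take $l_1,v_1,\ldots,l_k,v_k$ off $w$ in this order, leaving a port $w^*$, and they split each $l_j$ into $l_j',l_j''$. The routines are the offers $(v_j{:}(\bar\sigma,g_j)\mapsto l_j''{:}(\sigma,f_j))$ and one more. With
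$$\beta=o'{:}\mathsf{back},\ l_1'{:}(\sigma,f_1),\ +h_\sigma(f_1),\ \ldots,\ l_k'{:}(\sigma,f_k),\ +h_\sigma(f_k),$$
this last routine is $(\mathsf{main}\mapsto\beta,\ w^*{:}\mathsf{end})$ for $\mathsf A$, and $(w^*{:}\mathsf{end}\mapsto\beta)$ for $\mathsf B$. Parts belonging to a symbol $-$ are omitted.

We claim that a chain of blocks followed by $\mathrm{End}_\sigma$ reduces to $o^\bullet.o\langle o',w\rangle.w^\bullet.C$, where $C$ is a comb for its labels. For $\mathrm{End}_\sigma$ alone this is the definition. To add a block, permute the cut up to its prefix $i^\bullet$ and apply (Q) and Lemma 3.4. Under the earlier prefixes of the new block we obtain
$$\big((r^\bullet.C)\bowtie_{i'}G\big)\bowtie_r\mathrm{Fw}(r,w'').$$
Permute the cut on $i'$ past the prefixes of $r^\bullet.C$ and of $G$, and inline the callback. Then apply (Q) to the cut on $r$. Next apply (C) to the splits of $C$ in turn, permuting cuts as needed. Each application copies what is left of the forwarder and reproduces the split on $w''$.

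Every port of a call or method of $C$ is now cut against its own copy. Prune this copy to $r^\bullet.F_m$ for the message $m$ concerned.

- If $m$ is issued by $\sigma$, the copy is a method. Inlining it turns the call on $r$ into a call on the corresponding part of $w''$.
- Otherwise apply (Q) once, and inline the method of $C$ into $F_m$. This gives a method with the same body on the corresponding part of $w''$.

This proves the claim. The same argument applies to the root, where it removes the instruction $o'{:}\mathsf{back}$. Three applications of (Q) then leave a cut between two combs.

*Step 3: comparing the combs.* Suppose that one comb $U$ begins with an offer for $f$ whose body is empty, and that the other comb $V$ begins with a lock $f$. Apply (C) to the first split of $V$. This gives one copy of $U$ for the port $l$ and one for the rest of $V$. No further splits arise, since $U$ has no other port.

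Prune the first copy to the offer. Permute its cut up to $l\langle l',l''\rangle$, apply (C), and inline twice. Both calls of this lock disappear, so $V$ now begins with an offer whose body is empty. Prune the used offer from the second copy of $U$. The two combs have exchanged roles.

The supposition holds initially, with the offer $\sharp$ of $\mathsf A$. Since both combs encode $u$, it continues to hold until no lock is left. After pruning the last offer we are left with $\mathsf{main}$, whose additions sum to $h(u)$, and a method for $\mathsf{end}$ that returns its argument. A last inlining gives $\mathsf{out}(s^{h(u)}(0))$. ∎

## 7. Synchronization

We now show that no order of reduction produces any other numeral.

**Lemma 7.1.** If an unfolding of $\pi_X$ yields $n$, then $n\in X$.

Fix such an unfolding, an instance of an output with value $n$, and the instance of the cut below it. This output belongs to $\mathrm{End}_{\mathsf A}$. From now on, executions are those of its forest.

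An execution served by a forwarder has one child, with the same message. A *request* is a maximal sequence of executions linked in this way, with a message other than $\mathsf{back}$. It passes whatever one of its executions passes.

The tags determine the course of a request. On a colour of $\sigma$, a message issued by $\sigma$ is called only on outer ports, and served only by forwarders on inner ports. A message issued by $\bar\sigma$ is called only by forwarders on inner ports, and served only on outer ports. The colour $\mathsf{top}$ occurs only on the outer ports of the roots.

Hence a request starts in the machine that issues its message and is forwarded outwards to the root. It has exactly one execution of colour $\mathsf{top}$. It then travels inwards in the other machine, to an offer or to $\mathrm{End}_{\mathsf B}$. The *address* of a request is that of its execution of colour $\mathsf{top}$.

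The next lemma places the lock splits of both machines in one binary tree.

**Lemma 7.2.** To every instance $\lambda$ of a lock split that is passed by some request one can assign a word $\mathrm{pos}(\lambda)$ with the following properties.

1. A request passes auxiliary formula $\delta$ of $\lambda$ if and only if its address begins with $\mathrm{pos}(\lambda)\delta$.
2. If a request passes $\lambda$ and, further inwards in the same machine, $\lambda'$, then $\mathrm{pos}(\lambda)1$ is a prefix of $\mathrm{pos}(\lambda')$.

*Proof.* Take a request passing $\lambda$. Let $x_k$ be its execution that does so, and let $x_{k-1},\ldots,x_0$ be its executions from there to the colour $\mathsf{top}$. We construct words $t_k,\ldots,t_0$, each containing exactly three $\bullet$, such that

- (a) the address of $x_j$ begins with $t_j$ followed by a binary digit, and
- (b) a request passes auxiliary formula $\delta$ of $\lambda$ if and only if one of its executions has an address beginning with $t_j\delta$.

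For $t_k$ take the address of the main formula of $\lambda$.

Given $t_j$ with $j>0$, write $t_j=\rho y$, where $\rho$ ends in the third $\bullet$. The execution $x_j$ passes an instance $O$ of the first prefix $r^\bullet$ of a forwarder. Its auxiliary formula has address $\rho$. Let $\omega$ be the address of the port $w''$ in the premise of $O$.

The fan above $O$ has exactly two ports, and therefore one code. The executions whose addresses begin with $\rho$ or $\omega$ come in pairs of parent and child, belonging to methods of the forwarder above $O$. The addresses in a pair have the forms
$$\rho\,c\bullet\cdots\qquad\text{and}\qquad\omega\,c\cdots$$
for one and the same word $c$ of this code.

By (a), $y$ is a proper prefix of the code word for $x_j$. So no code word is a prefix of $y$. Consequently, for any pair, the following are equivalent:

- the first address begins with $\rho y\delta$;
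- $y\delta$ is a prefix of $c$;
- the second address begins with $\omega y\delta$.

Thus $t_{j-1}=\omega y$ satisfies (a) and (b).

Put $\mathrm{pos}(\lambda)=t_0$. This depends only on $\lambda$, since $\rho$ determines $O$ at each stage. An execution whose address begins with $t_0$ passes the outer port of a root, and so has colour $\mathsf{top}$. This gives (1).

For (2), consider the stage at which the construction for $\lambda'$ reaches the block of $\lambda$. Its word then extends the address of auxiliary formula $1$ of $\lambda$. All later stages replace a common prefix of the two words. ∎

Let $e$ be the request started by the call $w{:}\mathsf{end}$ of the main routine. The instances of lock splits that $e$ passes are the *main locks*. It passes each of them through auxiliary formula $1$, since only the message $(\sigma,f)$ occurs on the port $l$.

**Lemma 7.3.** For each machine $\sigma$ there is a word $u_\sigma\in K_\sigma$ such that the blocks through which $e$ is forwarded, read inwards and without the root and the blanks, spell $\varphi_\sigma(u_\sigma)$.

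*Proof.* Follow $e$ inwards from the root. It leaves the root component on $q_0$, with the start symbol as its colour.

Whenever $e$ leaves a component on $q_0$ with colour $N$, it enters the port $p_0$ of a component for a rule with left side $N$. The instances of $q^\bullet$ and $p^\bullet$ that it passes there are partners. If the rule is $N\to\kappa N'\kappa'$, then $e$ goes through $\mathrm{Bl}_\kappa$ and leaves on $q_0$ with colour $N'$. Since $e$ is finite and cannot start or end on these colours, it reaches a rule $N\to\varepsilon$.

There it leaves on $p_1$, passing the same instance of $p^\bullet$ by which it entered. By Observation 5.4, it returns to the instance of $q^\bullet$ from which it came. Its colour is now $\mathsf{ret}_\sigma$, so it enters on $q_1$ and goes through the block $\mathrm{Bl}_{\kappa'}$ of that component. It leaves on $p_1$, through the instance of $p^\bullet$ below this instance of $q^\bullet$. That is again the one by which it entered.

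Repeating this, $e$ retraces the rules in reverse order and reaches $\mathrm{End}_\sigma$ in the root component. The labels it meets are those of a derivation. ∎

**Lemma 7.4.** For every main lock, some request passes its auxiliary formula $0$. Moreover $n=h(u_{\mathsf A})$.

*Proof.* In $\mathrm{End}_\sigma$, the call of $\mathsf{back}$ is executed, and it passes the same instance of $o^\bullet$ as $e$. We continue outwards.

Suppose that an execution with message $\mathsf{back}$ passes the same instance of $o^\bullet$ as $e$. By Observation 5.4, both pass the same instance of $i^\bullet$ in the next block. So the execution is served by the callback of this block, above that instance.

Its children therefore pass the same instances of $o^\bullet$ and of the lock split as $e$, as far as these are present. The child on $l'$ starts the required request. The child on $o'$ continues the induction, which ends at the root.

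An execution with a message $(\sigma,f)$ returns its argument. This follows by induction on the forest, since it is served by a forwarder or an offer. Hence the callbacks of $\sigma$ together add the sum of $h_\sigma(f)$ over the main locks of $\sigma$. This sum is $h(u_{\mathsf A})$ for $\mathsf A$ and $0$ for $\mathsf B$. The main routine starts from $0$, so $n=h(u_{\mathsf A})$. ∎

By Lemma 7.2, the words $\mathrm{pos}(\lambda)1$ for the main locks of both machines are prefixes of the address of $e$. We order the main locks by the lengths of these words. Within one machine, this is the order of its blocks.

**Lemma 7.5.** Let $\lambda$ be a main lock of $\sigma$, with symbol $f$. No main lock of $\bar\sigma$ has the same position. The block of the last main lock of $\bar\sigma$ before $\lambda$ offers $f$. If there is no such lock, the root of $\bar\sigma$ offers $f$.

*Proof.* By Lemma 7.4, some request $\xi$ passes auxiliary formula $0$ of $\lambda$. Its message is $(\sigma,f)$, and its address begins with $\mathrm{pos}(\lambda)0$.

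If a main lock of $\bar\sigma$ had the same position, $\xi$ would pass its auxiliary formula $0$. This is impossible, because only a message issued by $\bar\sigma$ occurs there. Also, by Lemma 7.2, $\xi$ passes every main lock of $\bar\sigma$ before $\lambda$.

The request $\xi$ ends at an offer for $f$ in a block of $\bar\sigma$. If this block is the root, then $\xi$ passes no lock split of $\bar\sigma$, and we are done.

Otherwise $\xi$ passes auxiliary formula $1$ of an instance $\tau$ of the lock split of this block. The call in the offer starts a request $\xi'$ that passes auxiliary formula $0$ of $\tau$. Its message is issued by $\bar\sigma$.

Both $\mathrm{pos}(\tau)1$ and $\mathrm{pos}(\lambda)0$ are prefixes of the address of $\xi$. So the two positions are comparable and different. If $\mathrm{pos}(\tau)$ were the longer one, the address of $\xi'$ would begin with $\mathrm{pos}(\lambda)0$. Then $\xi'$ would pass auxiliary formula $0$ of $\lambda$, which its message does not allow.

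Hence $\mathrm{pos}(\tau)1$ is a prefix of $\mathrm{pos}(\lambda)$, and so of the address of $e$. Thus $\tau$ is a main lock before $\lambda$. It is the innermost lock split of $\bar\sigma$ that $\xi$ passes, so it is the last such lock. ∎

*Proof of Lemma 7.1.* Consecutive main locks of one machine have different symbols, by the definition of $\varphi_\sigma$. A block offers only one symbol. So by Lemma 7.5, a main lock of the other machine lies between them. The first main lock, if there is one, belongs to $\mathsf B$, because the root of $\mathsf B$ offers nothing.

The main locks therefore alternate, starting with $\mathsf B$. Machine $\sigma$ has $2|u_\sigma|$ of them, so $|u_{\mathsf A}|=|u_{\mathsf B}|$.

The $(2j-1)$-th lock of $\mathsf A$ has the $j$-th letter of $u_{\mathsf A}$ as its symbol. It directly follows the $(2j-1)$-th lock of $\mathsf B$, whose block offers the $j$-th letter of $u_{\mathsf B}$. By Lemma 7.5 these letters agree. So $u_{\mathsf A}=u_{\mathsf B}\in K_{\mathsf A}\cap K_{\mathsf B}$, and $n=h(u_{\mathsf A})\in X$. ∎

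## 8. Herbrand-Universality

**Theorem 8.1.** For every recursively enumerable $X\subseteq\mathbb N$ there is a proof $\pi_X$ with exactly one cut, on a formula $\forall\vec x\,\exists\vec y\,R$ with $R$ atomic, such that for all $n$,
$$n\in X\quad\Longleftrightarrow\quad s^n(0)\text{ is a witness in some normal form of }\pi_X .$$
The same holds for the non-erasing reduction.

*Proof.* If $n\in X$, then by Lemmas 6.4 and 3.3 some reduct has the witness $s^n(0)$. By Fact 2.3, so does a normal form. The converse follows from Lemmas 4.4 and 7.1. The two reductions coincide on $\pi_X$ by Fact 2.3. ∎

Conversely, the witnesses obtainable from any proof can be enumerated by enumerating its reducts. So the theorem characterizes the possible sets of numerals. The remaining witnesses of normal forms of $\pi_X$ have the form $s^k(d)$.

**Corollary 8.2.** There is a proof with one $\Pi_2$-cut for which the set of witnesses of all normal forms is $\Sigma^0_1$-complete. In particular, this set is not the language of any grammar with a decidable membership problem.

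*Proof.* Take for $X$ the halting problem. ∎

Call a proof *Herbrand-confluent* if all its normal forms have the same Herbrand-disjunction.

**Corollary 8.3.** The following problems are undecidable, for the full and for the non-erasing reduction. This is so even for proofs with one $\Pi_2$-cut and no function symbols other than two constants.

1. Does a given proof have a normal form with a given Herbrand-disjunction?
2. Is a given proof Herbrand-confluent?

*Proof.* By the usual reduction from Post's correspondence problem, it is undecidable whether two linear grammars generate a common word. Apply the construction of Section 6, which is effective, with $h=0$. Then $s$ does not occur, so normal forms contain only the terms $0$ and $d$.

Let $H$ be the finite set of all instances of $\Gamma_0$ over these terms, except $W(0)\lor\overline W(0)$. There is a cut-free proof of $\Gamma_0$ with Herbrand-disjunction $H$. Join it to $\pi_X$ by $\mid$, below the cut.

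Every normal form of the resulting proof has Herbrand-disjunction $H$ or $H'=H\cup\{W(0)\lor\overline W(0)\}$. By Theorem 8.1, $H'$ occurs exactly if $K_{\mathsf A}\cap K_{\mathsf B}\neq\emptyset$. This proves (1).

For (2), compute one normal form. The intersection is empty if and only if this normal form has Herbrand-disjunction $H$ and the proof is Herbrand-confluent. ∎

Let us compare these results with the known upper bounds. The theorem of [Het10], recalled in [HS13, Section 7], concerns proofs of a formula $\exists\vec x\,A$ with $A$ quantifier-free. It states that all instances in all normal forms are generated from those of the proof by a regular tree grammar. A production $\alpha\to t$ replaces an eigenvariable of a cut by a term used for the dual quantifier in that cut.

Suppose that all cuts are prenex without quantifier alternation. Draw the existential premise of each cut on the left, and order the inferences from left to right, placing each cut between its premises. If an eigenvariable $\alpha'$ occurs in $t$, then the inference with term $t$ lies to the right of the cut of $\alpha'$ and to the left of the cut of $\alpha$. The grammar is therefore acyclic, and its language is finite. So the one alternation in Theorem 8.1 and Example 3.6 cannot be removed.

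For prenex $\Pi_2$-cuts, [AHL16b] gives a finite bound under two restrictions. One postpones the reduction of contractions on the universal side of a cut, and the other limits permutations of cuts. Example 3.6 shows that no finite bound survives when the restrictions are dropped, even for one cut on $\forall x\exists y\,R(x,y)$. The same applies to the finite languages of [AHL20, AEL25]. By Corollary 8.2, admitting infinite languages does not lead to an exact description either, as long as membership stays decidable.

Our proofs contract the universal cut formula, so they are not simple. They do not bear on the conjecture of [HS13] about simple proofs with $\Sigma_n$-cuts. What they rule out is an exact description by such grammars for arbitrary proofs and arbitrary orders of reduction.

## 9. Conclusion

We have shown that strategy-free cut-elimination in classical first-order logic can generate every recursively enumerable set of witnesses from a single proof. One cut with one quantifier alternation suffices, and nothing has to be erased.

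Two questions remain. Our cut formula has blocks of quantifiers, and we do not know whether $\forall x\exists y$ already gives undecidability. Moreover, Lemma 4.4 depends on the fact that no step of Definition 2.1 rebrackets contractions. If such steps are added, Example 3.6 is unaffected, but we do not know whether the set of witnesses remains undecidable.

Every term is a correct witness for $E$, so all the computation in $\pi_X$ lies in the choice between correct answers. For simple proofs, [HS13] shows that this choice only selects a part of one finite, computable set. In general, the choices that a classical proof leaves open are enough to run a Turing machine.
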